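# The capacity density dichotomy without geodesics, with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aikawa, Björn, Björn and Shanmugalingam proved that, for $p>1$, the global $p$-capacity density of any set tends to $0$ or $1$ in a complete geodesic doubling space with a $p$-Poincaré inequality. They showed that this fails without geodesics. We show that the failure is confined to a very sparse set of radii. After averaging over the radius, the dichotomy holds for every $p\ge1$, without geodesics or completeness. The error is $O(1/R)$, which is optimal. In $\mathbb R^n$ we find the exact lower bound for the density in terms of the principal frequency of the complement. We also solve a problem of Bozzola and Brasco on the capacitary inradius.

## 1. Introduction

Throughout, $1\le p<\infty$ and $\tau>1$. The space $(X,d,\mu)$ is an unbounded metric space with a doubling measure supporting a $p$-Poincaré inequality. It need not be complete or geodesic. Unless stated otherwise, the constants $c,C>0$ depend only on $p$, $\tau$ and the doubling and Poincaré constants.

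Let $N^{1,p}(X)$ be the Newtonian space and $g_u$ the minimal $p$-weak upper gradient of $u$. Let $\Omega$ be bounded and open, and let $A\subset\Omega$. A function $u\in N^{1,p}(X)$ is *admissible* for $(A,\Omega)$ if $0\le u\le1$, $u=1$ on $A$ and $u=0$ off $\Omega$. The capacity $\operatorname{cap}(A,\Omega)$ is the infimum of the energy $\int g_u^p\,d\mu$ over such $u$. For arbitrary $E\subset X$ put
$$
\Theta(x,r,E)=\frac{\operatorname{cap}(E\cap B(x,r),B(x,\tau r))}{\operatorname{cap}(B(x,r),B(x,\tau r))},
\qquad D(r,E)=\inf_{x\in X}\Theta(x,r,E).
$$

Let $\ell(E)\in[0,\infty]$ be the best constant in
$$
\|v\|_p\le \ell(E)\,\|g_v\|_p ,
$$
where $v\in N^{1,p}(X)$ is bounded, has bounded support and vanishes on $E$. For closed $E\subset\mathbb R^n$, the number $\ell(E)^{-p}$ is the principal Dirichlet frequency $\lambda_p(\mathbb R^n\setminus E)$ of the $p$-Laplacian.

### Previous results

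The dichotomy $\lim_{R\to\infty}D(R,E)\in\{0,1\}$ goes back to Stegenga [13] for logarithmic capacity. Aikawa and Itoh [3] proved it in weighted $\mathbb R^n$, and Aikawa [1] proved it for Riesz capacities of order at most $2$.

The most general result I know for the variational capacity is the main theorem of [2]: *the dichotomy holds if $p>1$ and $X$ is complete and geodesic.* No rate is stated there, although the proof can be made to give some power of $1/R$. For nongeodesic spaces, [2] gives an example with $0<\liminf D(R,E)<1$. The positive result for ordinary balls in such spaces is that $D(R,E)$ either tends to $0$ or has lower limit at least a structural constant.

In $\mathbb R^n$, quantitative results have been phrased through the capacitary inradius $R_\gamma$ of an open set. This is the supremum of the radii of balls in which the complement has capacity density at most $\gamma$. For Newtonian capacity, Maz'ya and Shubin [12] proved $\lambda_2R_\gamma^2\le C(\gamma,n)$, with $C(\gamma,n)$ of order $(1-\gamma)^{-5}$. This amounts to the rate $(\ell(E)/R)^{2/5}$. Bozzola and Brasco [5] extended their two-sided estimate to $1\le p\le n$, with constants that are not sharp. In [6, Open problem 1] they asked for the same result with balls replaced by cubes or other starshaped bodies.

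### New results

Define the averaged density
$$
\overline D(R,E)=\inf_{x\in X}\frac1R\int_R^{2R}\Theta(x,s,E)\,ds .
$$

**Theorem A.** *Let $1\le p<\infty$.*

*(a) For every $E\subset X$ and $R>0$,*
$$
1-C\,\frac{\ell(E)}R\;\le\;\overline D(R,E)\;\le\; C\Big(\frac R{\ell(E)}\Big)^p .
$$
*Moreover, $\ell(E)<\infty$ if and only if $D(r,E)>0$ for some $r$. Thus either $D(\cdot,E)$ and $\overline D(\cdot,E)$ vanish identically, or $\overline D(R,E)=1-O(1/R)$. The alternative does not depend on $\tau$.*

*(b) Let $a_k>0$ tend to infinity, however slowly. There are sets $Z_x\subset[1,\infty)$, $x\in X$, with $|Z_x\cap[2^k,2^{k+1})|\le a_k$ for all $k\geq0$, such that for every $E$ with $\ell(E)<\infty$,*
$$
\lim_{R\to\infty}\ \inf\{\Theta(x,s,E):x\in X,\ s\ge R,\ s\notin Z_x\}=1 .
$$

The exponent of $\ell(E)/R$ in the lower bound is $1$ in every space, and the sets $Z_x$ do not depend on $E$. When $p>1$, an approximate form of geodesicity makes exceptional radii unnecessary.

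**Theorem B.** *Let $p>1$, $L\ge1$ and $b\ge0$. Suppose that the ball $B(x,R)$ satisfies*
$$
\operatorname{dist}(y,B(x,R-t))\le Lt+b\qquad\text{for all }y\in B(x,R),\ 0<t<R. \tag{1.1}
$$
*Then, with $C$ and $\alpha>0$ depending also on $L$,*
$$
1-\Theta(x,R,E)\le C\Big(\frac{\ell(E)+b}{R}\Big)^{\alpha}\qquad\text{for every }E\subset X .
$$

Let $d_{\rm in}$ be the inner metric. Following a nearly shortest curve from $y$ to $x$ gives (1.1) with $L=1$ and
$$
b=b(R)=\sup\{d_{\rm in}(y,z)-d(y,z):d(y,z)<R\}.
$$
So the original dichotomy for $D$ holds whenever $b(R)=o(R)$. In a length space $b=0$. Since $\ell(E)$ is the same for $d$ and $d_{\rm in}$, Theorems A and B contain the main theorem of [2].

For the Euclidean results write $B_r=B(0,r)$, and set
$$
I(r)=\int_r^\tau s^{-\frac{n-1}{p-1}}\,ds,\qquad \Lambda(\sigma)=\lambda_p(B_1\setminus\overline{B_\sigma}).
$$

**Theorem C.** *Let $X=\mathbb R^n$, $n\ge2$, $p>1$, $0<\sigma<1$ and $R>0$. Then*
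$$
\min\big\{D(R,E):\ \ell(E)\le R\,\Lambda(\sigma)^{-1/p}\big\}=\Big(\frac{I(1)}{I(\sigma)}\Big)^{p-1}.
$$
*The minimum is attained by the complement of the shell $B_R\setminus\overline{B_{\sigma R}}$.*

For example, if $n=3$ and $p=\tau=2$, then $\Lambda(\sigma)=\pi^2/(1-\sigma)^2$. We obtain the sharp inequality
$$
D(R,E)\ge\frac{R-\pi\ell(E)}{R+\pi\ell(E)}\qquad\text{for }R>\pi\ell(E).
$$
Theorem C also yields the best constant in the upper bound of [5] for $1<p\le n$; see Remark 6.1.

Now let $\mathcal K\subset\mathbb R^n$ be bounded, open and starshaped with respect to a ball centred at $0$. For a nonempty open set $O$ and $0<\gamma<1$, the inradius $R_{p,\gamma}(O;\mathcal K)$ of [6] is the supremum of those $r$ for which some $x$ satisfies
$$
\operatorname{cap}\big((x+r\overline{\mathcal K})\setminus O,\ x+2r\mathcal K\big)\le\gamma\operatorname{cap}\big(x+r\overline{\mathcal K},\ x+2r\mathcal K\big).
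$$

**Theorem D.** *Let $1\le p<\infty$. With constants depending also on $\mathcal K$, for all $E\subset\mathbb R^n$, $x\in\mathbb R^n$ and $R>0$,*
$$
\frac{\operatorname{cap}(E\cap(x+R\mathcal K),\,x+\tau R\mathcal K)}{\operatorname{cap}(x+R\mathcal K,\,x+\tau R\mathcal K)}\ge1-C\,\frac{\ell(E)}R . \tag{1.2}
$$
*Moreover, for every $0<\gamma<1$,*
$$
c\,\gamma^{1/p}\lambda_p(O)^{-1/p}\le R_{p,\gamma}(O;\mathcal K)\le \frac{C}{1-\gamma}\,\lambda_p(O)^{-1/p}. \tag{1.3}
$$

Applying (1.3) to $\mathcal K$ and to $B_1$ shows that the two inradii are comparable for every $\gamma\in(0,1)$. This solves [6, Open problem 1].

Section 7 shows that Theorems A and B are sharp in four respects.

- The rate in Theorem A(a) is optimal in every length space when $p>1$.
- The exponent $\alpha$ in Theorem B must depend on the space.
- Theorem B fails for $p=1$, even in geodesic spaces.
- The sets $Z_x$ must depend on $x$.

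As in [2, 3], approximation of capacity from inside is central. The main new tool is a *collar inequality* (Theorem 3.1). It says that replacing $U$ by $E\cap U$ loses at most twice as much capacity as removing from $U$ a collar of width about $\ell(E)$. It has no error term and needs no regularity of $U$.

## 2. Preliminaries

We use the standard calculus of minimal weak upper gradients [4, Chapter 2]: the sum, product, chain and lattice rules, and the fact that $g_u=g_v$ a.e. on $\{u=v\}$. In $\mathbb R^n$ we have $g_u=|\nabla u|$, and the capacity of a compact set is the classical one; see [4]. Let $\mathcal F$ be the class of bounded functions that differ from an element of $N^{1,p}(X)$ by a constant.

The space $X$ is connected [4, Proposition 4.2]. By [7, Theorem 5.1] or [4, Theorem 4.21], there are $q>p$ and $\lambda\ge1$ such that every ball $B$ of radius $r$ and every $v\in\mathcal F$ satisfy
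$$
\Big(\frac1{\mu(B)}\int_B|v-v_B|^q\,d\mu\Big)^{1/q}\le Cr\Big(\frac1{\mu(B)}\int_{\lambda B}g_v^p\,d\mu\Big)^{1/p}. \tag{2.1}
$$
Here $v_B$ is the mean of $v$ over $B$. Neither fact requires completeness.

Suppose that $v$ vanishes on a ball $B'\subset B$ of radius $\theta r$. Then $|v_B|^p\mu(B')\le\int_B|v-v_B|^p\,d\mu$, so
$$
\int_B|v|^p\,d\mu\le C_\theta\, r^p\int_{\lambda B}g_v^p\,d\mu . \tag{2.2}
$$
Since $X$ is connected and unbounded, $B(x,3r)\setminus B(x,r)$ contains a ball of radius $r$. Hence
$$
\|u\|_p\le Cr\|g_u\|_p\qquad\text{if }u\in\mathcal F\text{ vanishes off }B(x,r). \tag{2.3}
$$
This inequality and a Lipschitz test function give, for fixed $0<a<a'$,
$$
\operatorname{cap}(B(x,ar),B(x,a'r))\simeq r^{-p}\mu(B(x,r)). \tag{2.4}
$$
Next let $A\subset\Omega\subset\Omega'\subset B(x,r)$ with $\operatorname{dist}(A,X\setminus\Omega)\ge\theta r$. Multiplying admissible functions by a Lipschitz cutoff and using (2.3) gives
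$$
\operatorname{cap}(A,\Omega)\le C_\theta\operatorname{cap}(A,\Omega'). \tag{2.5}
$$

An *$r$-net* in a set $W$ is a maximal $r$-separated subset $\{y_i\}$ of $W$. The balls $B(y_i,r)$ cover $W$. For fixed $M$, the balls $B(y_i,Mr)$ have bounded overlap. The net is finite if $W$ is bounded.

The next lemma is essentially due to Maz'ya; see [11, 12]. We include its short proof.

**Lemma 2.1.** *There are $C_1,c_1>0$ such that the following hold for every $E\subset X$ and every ball $B=B(y,r)$.*

*(a) If $r\ge C_1\ell(E)$, then $\Theta(y,r,E)\ge c_1$.*

*(b) If $v\in\mathcal F$ vanishes on $E\cap B$, then $\Theta(y,r,E)\int_B|v|^p\,d\mu\le Cr^p\int_{\lambda\tau B}g_v^p\,d\mu$.*

*(c) $D(r,E)\le C(r/\ell(E))^p$.*

*Proof.* (a) Let $u$ be admissible for $(E\cap B,\tau B)$. Let $\eta$ be a $(2/r)$-Lipschitz cutoff equal to $1$ on $\frac12B$ and $0$ off $B$. Then $\eta(1-u)$ vanishes on $E$, so by (2.3),
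$$
\mu(\tfrac12B)^{1/p}\le\|\eta(1-u)\|_p+\|u\|_p\le\ell(E)\Big(\frac2r\mu(B)^{1/p}+\|g_u\|_p\Big)+Cr\|g_u\|_p .
$$
For large $C_1$, doubling lets us absorb the term containing $\mu(B)^{1/p}$. Thus $\|g_u\|_p^p\ge cr^{-p}\mu(B)$, and (2.4) gives the claim.

(b) Put $a=v_{\tau B}$. Let $\eta$ be a $(C/r)$-Lipschitz cutoff equal to $1$ on $B$ and $0$ off $\tau B$. If $a\neq0$, the truncation of $\eta(1-v/a)$ to $[0,1]$ is admissible for $(E\cap B,\tau B)$. So in all cases (2.1) gives
$$
|a|^p\operatorname{cap}(E\cap B,\tau B)\le C\int_{\lambda\tau B}g_v^p\,d\mu .
$$
Also by (2.1), $\int_B|v|^p\,d\mu\le C|a|^p\mu(B)+Cr^p\int_{\lambda\tau B}g_v^p\,d\mu$. Combine these two estimates using (2.4) and $\Theta\le1$.

(c) Summing (b) over an $r$-net in $X$ gives $D(r,E)\|v\|_p^p\le Cr^p\|g_v\|_p^p$ for every $v$ in the definition of $\ell(E)$. ∎

The following form of Choquet's strong subadditivity lets us freeze the outer set of a condenser.

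**Lemma 2.2.** *If $A\subset A'\subset\Omega\subset\Omega'$ and $\operatorname{cap}(A',\Omega)<\infty$, then*
$$
\operatorname{cap}(A',\Omega')-\operatorname{cap}(A,\Omega')\le\operatorname{cap}(A',\Omega)-\operatorname{cap}(A,\Omega).
$$

*Proof.* Let $u$ be admissible for $(A,\Omega')$ and $w$ for $(A',\Omega)$. Then $\max\{u,w\}$ is admissible for $(A',\Omega')$ and $\min\{u,w\}$ for $(A,\Omega)$. The two pairs of functions have the same total energy. ∎

## 3. The collar inequality

For an open set $U$ put $U_t=\{y:\operatorname{dist}(y,X\setminus U)>t\}$.

**Theorem 3.1.** *There is a structural constant $K$ with the following property. Let $U\subset\Omega$ be bounded open sets with $\operatorname{cap}(U,\Omega)<\infty$, let $E\subset X$, and let $t>K\ell(E)$. Then*
$$
\operatorname{cap}(U,\Omega)-\operatorname{cap}(E\cap U,\Omega)\le2\big[\operatorname{cap}(U,\Omega)-\operatorname{cap}(U_t,\Omega)\big].
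$$
*If $p=1$, then even $\operatorname{cap}(E\cap U,\Omega)\ge\operatorname{cap}(U_t,\Omega)$.*

For $p>1$ we use the following lemma, which is also the key to Theorem B. Define $\varepsilon_p>0$ by $(1+\varepsilon_p)^p=\frac32-2^{-p}$.

**Lemma 3.2.** *Let $p>1$, let $U$ and $\Omega$ be as above, and let $A,V\subset U$. Let $\varphi:X\to[0,1]$ be Lipschitz, with $\varphi=0$ on $V$ and $\varphi=1$ off $U$. Suppose that*
$$
\|vg_\varphi\|_p\le\varepsilon_p\|g_v\|_{L^p(U)}\qquad\text{for all }v\in\mathcal F\text{ vanishing on }A. \tag{3.1}
$$
*Then $2\operatorname{cap}(V,\Omega)\le\operatorname{cap}(A,\Omega)+\operatorname{cap}(U,\Omega)$.*

*Proof.* Put $a=\operatorname{cap}(A,\Omega)$ and $a'=\operatorname{cap}(U,\Omega)$, and let $\delta>0$. Choose $u$ admissible for $(A,\Omega)$ and $w$ admissible for $(U,\Omega)$, with energies at most $a+\delta$ and $a'+\delta$. Put $e=\int_Ug_u^p\,d\mu$.

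The function $(u+w)/2$ is admissible for $(A,\Omega)$. On $U$ we have $g_w=0$ a.e., and off $U$ we use convexity. This gives
$$
a\le2^{-p}e+\tfrac12(a+\delta-e)+\tfrac12(a'+\delta),
$$
that is,
$$
(\tfrac12-2^{-p})e\le\tfrac12(a'-a)+\delta. \tag{3.2}
$$

The function $1-\varphi(1-u)$ is admissible for $(V,\Omega)$ and equals $u$ off $U$. Its minimal weak upper gradient is at most $g_u+(1-u)g_\varphi$. Apply (3.1) with $v=1-u$, and then (3.2):
$$
\operatorname{cap}(V,\Omega)\le a+\delta-e+(1+\varepsilon_p)^pe=a+\delta+(\tfrac12-2^{-p})e\le\tfrac12(a+a')+2\delta .
$$
Let $\delta\to0$. ∎

*Proof of Theorem 3.1.* Put $A=E\cap U$ and
$$
\varphi=\min\big\{1,\big(2-2\operatorname{dist}(\cdot,X\setminus U)/t\big)_+\big\}.
$$
Then $\varphi=0$ on $U_t$, $\varphi=1$ off $U_{t/2}$, and $g_\varphi\le(2/t)\chi_{U_{t/2}}$ a.e.

**Case $p>1$.** Let $r=C_1t/K$, so that $r>C_1\ell(E)$. If $K\ge2\lambda\tau C_1$, then $B(y,\lambda\tau r)\subset U$ for all $y\in U_{t/2}$. Let $v\in\mathcal F$ vanish on $A$. Apply Lemma 2.1(a) and (b) at the points of an $r$-net in $U_{t/2}$, and sum. We obtain
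$$
\|vg_\varphi\|_p\le\frac2t\|v\|_{L^p(U_{t/2})}\le\frac{Cr}t\|g_v\|_{L^p(U)}=\frac{CC_1}K\|g_v\|_{L^p(U)} .
$$
For large $K$ this is (3.1). Lemma 3.2 with $V=U_t$ gives the result.

**Case $p=1$.** Put $a=\operatorname{cap}(A,\Omega)$. We show that a suitable minimizing sequence tends to $1$ in $L^1(U_{t/2})$.

*Step 1. There are functions $v_j$ such that $1-v_j$ is admissible for $(A,\Omega)$ and*
$$
\int g_{v_j}\,d\mu\to a,\qquad \mu(\{0<v_j<1\})\to0. \tag{3.3}
$$
Choose $v$ with $1-v$ admissible and $\int g_v\,d\mu\le a+1/j$. For $0\le k<j$ put $v^k=\min\{1,(jv-k)_+\}$. Each $1-v^k$ is admissible, and $\sum_kg_{v^k}\le jg_v$ a.e. The sets $\{0<v^k<1\}$ are disjoint subsets of $\Omega$. So some $k$ satisfies
$$
\int g_{v^k}\,d\mu+\mu(\{0<v^k<1\})\le a+\frac{1+\mu(\Omega)}j .
$$
The first term is at least $a$. Taking $v_j=v^k$ therefore gives (3.3).

*Step 2. If $K$ is large, then $\int_{B(y,t/8)}v_j\,d\mu\to0$ for every $y\in U_{t/2}$.*

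Put $B=B(y,t/2)\subset U$ and
$$
m(r)=\limsup_{j\to\infty}\frac1{\mu(B)}\int_{B(y,r)}v_j\,d\mu .
$$
For $0<r<s\le t/2$, let $\eta$ be a $(s-r)^{-1}$-Lipschitz cutoff equal to $1$ on $B(y,r)$ and $0$ off $B(y,s)$. The function $1-(1-\eta)v_j$ is admissible for $(A,\Omega)$, so
$$
a\le\int(1-\eta)g_{v_j}\,d\mu+\int v_jg_\eta\,d\mu .
$$
By (3.3), $\int\eta g_{v_j}\,d\mu\le\int v_jg_\eta\,d\mu+o(1)$. Consequently
$$
\limsup_{j\to\infty}\frac1{\mu(B)}\int g_{\eta v_j}\,d\mu\le\frac{2m(s)}{s-r}. \tag{3.4}
$$

The function $\eta v_j$ vanishes on $E$. The definition of $\ell(E)$ and (3.4), with $r=t/4$ and $s=t/2$, give
$$
m(t/4)\le8\ell(E)/t\le8/K. \tag{3.5}
$$
By (2.1) and (2.3),
$$
\Big(\frac1{\mu(B)}\int(\eta v_j)^q\,d\mu\Big)^{1/q}\le\frac{Ct}{\mu(B)}\int g_{\eta v_j}\,d\mu .
$$
Also $\int(\eta v_j)^q\,d\mu\ge\int_{B(y,r)}v_j\,d\mu-\mu(\{0<v_j<1\})$. Hence (3.3) and (3.4) give
$$
m(r)\le\Big(\frac{Ct\,m(s)}{s-r}\Big)^q .
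$$

We now use De Giorgi's iteration. The numbers $m_k=m((1+2^{-k})t/8)$ satisfy $m_{k+1}\le(C_22^km_k)^q$ with a structural constant $C_2$. By (3.5), we can fix $K$ so large that $C_2^qm_0^{q-1}\le2^{-q/(q-1)}$. Induction then gives $m_k\le2^{-kq/(q-1)}m_0$. Thus $m(t/8)=0$.

*Step 3.* Finitely many of the balls in Step 2 cover $U_{t/2}$, so $\int_{U_{t/2}}v_j\,d\mu\to0$. Since $1-\varphi v_j$ is admissible for $(U_t,\Omega)$,
$$
\operatorname{cap}(U_t,\Omega)\le\int g_{v_j}\,d\mu+\frac2t\int_{U_{t/2}}v_j\,d\mu\longrightarrow a. \qquad∎
$$

## 4. Proof of Theorem A

For use in Theorem D we allow slightly more general sets than balls. Fix $x\in X$, $L\ge1$ and an $L$-Lipschitz function $f$ with
$$
d(x,\cdot)/L\le f\le L\,d(x,\cdot).
$$
Put $G_s=\{f<s\}$, which is empty for $s\le0$. Balls correspond to $f=d(x,\cdot)$ and $L=1$. In this section constants may depend on $L$. By (2.3) and Lipschitz test functions, (2.4) holds with $G_{ar}$ and $G_{a'r}$ in place of the two balls.

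For $s,t>0$ define
$$
\omega(s,t)=1-\frac{\operatorname{cap}(G_{s-t},G_{\tau s})}{\operatorname{cap}(G_s,G_{\tau s})}.
$$
Since $G_{s-t}\subset(G_s)_{t/L}$, Theorem 3.1 gives
$$
1-\frac{\operatorname{cap}(E\cap G_s,G_{\tau s})}{\operatorname{cap}(G_s,G_{\tau s})}\le2\,\omega(s,t)\qquad\text{whenever }t>KL\,\ell(E). \tag{4.1}
$$

**Lemma 4.1.** *Both sides of (4.1) are Borel functions of $s$. For all $R,t>0$,*
$$
\int_R^{2R}\omega(s,t)\,ds\le C_3t .
$$

*Proof.* The interval $[R,2R]$ is covered by boundedly many intervals of the form $[\rho,\sqrt\tau\rho]$. So it suffices to work on $[R,R']$, where $R'=\sqrt\tau R$. Put $T=\tau R$. Then $s<T\le\tau s$ for all $s\in[R,R']$.

Let $A_s\subset G_s$ be any increasing family of sets. For $R\le s<s'\le R'$, monotonicity and Lemma 2.2 give
$$
\begin{aligned}
\operatorname{cap}(A_{s'},G_{\tau s'})-\operatorname{cap}(A_s,G_{\tau s})
&\le\operatorname{cap}(A_{s'},G_{\tau s})-\operatorname{cap}(A_s,G_{\tau s})\\
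&\le\operatorname{cap}(A_{s'},G_T)-\operatorname{cap}(A_s,G_T).
\end{aligned}
$$
Thus $s\mapsto\operatorname{cap}(A_s,G_{\tau s})$ is a difference of two monotone functions. This proves measurability.

Put $\kappa(s)=\operatorname{cap}(G_s,G_T)$ for $s\le R'$. This function is nonnegative and nondecreasing. For $s\in[R,R']$, Lemma 2.2 and (2.4) give
$$
\omega(s,t)\le\frac{\kappa(s)-\kappa(s-t)}{\operatorname{cap}(G_s,G_{\tau s})}\le C\,\frac{\kappa(s)-\kappa(s-t)}{\kappa(R')} .
$$
Finally,
$$
\int_R^{R'}\big(\kappa(s)-\kappa(s-t)\big)\,ds=\int_{R'-t}^{R'}\kappa(s)\,ds-\int_{R-t}^R\kappa(s)\,ds\le t\,\kappa(R'). \qquad∎
$$

*Proof of Theorem A.* Take $f=d(x,\cdot)$, and write $\omega_x$ for $\omega$.

(a) If $\ell(E)<\infty$, integrate (4.1), apply Lemma 4.1, and let $t\downarrow K\ell(E)$. We get
$$
\int_R^{2R}\big(1-\Theta(x,s,E)\big)\,ds\le2C_3K\,\ell(E)\qquad\text{for every }x .
$$
This is the lower bound.

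By (2.4) and (2.5), $\Theta(x,s,E)\le C\,\Theta(x,2R,E)$ for $R\le s\le2R$. So $\overline D(R,E)\le CD(2R,E)$, and Lemma 2.1(c) gives the upper bound. The characterization of $\ell(E)<\infty$ follows from Lemma 2.1(a) and (c). The definition of $\ell(E)$ does not involve $\tau$.

(b) Put
$$
Z_x=\bigcup_{k\ge0}\big\{s\in[2^k,2^{k+1}):\ \omega_x(s,\sqrt{a_k})>C_3/\sqrt{a_k}\big\}.
$$
Lemma 4.1 and Chebyshev's inequality give $|Z_x\cap[2^k,2^{k+1})|\le a_k$. If $\ell(E)<\infty$, then $\sqrt{a_k}>K\ell(E)$ for all large $k$. For such $k$, (4.1) gives
$$
1-\Theta(x,s,E)\le2C_3/\sqrt{a_k}
$$
for all $x$ and all $s\in[2^k,2^{k+1})\setminus Z_x$. ∎

## 5. Proof of Theorem B

We may assume $\ell(E)<\infty$. Let $\delta>\max\{K\ell(E),b\}$. By (4.1), it suffices to prove
$$
\omega_x(R,\delta)\le C(\delta/R)^\alpha. \tag{5.1}
$$
Put $r_0=\min\{1,\tau-1\}R/4$. We may assume $\delta\le r_0$, since $\omega_x\le1$. Set
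$$
\Omega=B(x,\tau R),\quad A=B(x,R-\delta),\quad \rho=\operatorname{dist}(\cdot,B(x,R)),\quad N_r=\{\rho<r\}.
$$

Let $\delta\le r\le r_0$ and $y\in N_r$. By (1.1) with $t=2r$, there is $z\in B(x,R-2r)$ with
$$
d(y,z)<r+2Lr+b\le(2L+2)r.
$$
Hence $B(z,r)\subset A\cap B(y,Mr)$, where $M=2L+3$. Apply (2.2) to $B(y,Mr)$ and sum over an $r$-net in $N_r$. With $P=1+\lambda M$, every $v\in\mathcal F$ vanishing on $A$ satisfies
$$
\int_{N_r}|v|^p\,d\mu\le Cr^p\int_{N_{Pr}}g_v^p\,d\mu,\qquad \delta\le r\le r_0. \tag{5.2}
$$

Let $J$ be a positive integer, put $Q=2^JP$, and suppose $\delta\le r\le r_0/Q$. Consider the logarithmic cutoff
$$
\varphi=\frac1J\sum_{j=1}^J\min\Big\{1,\Big(\frac{\rho}{2^{j-1}r}-1\Big)_+\Big\}.
$$
It vanishes on $N_r$ and equals $1$ off $N_{2^Jr}$. On $N_{2^jr}\setminus N_{2^{j-1}r}$ we have $g_\varphi\le(J2^{j-1}r)^{-1}$ a.e. Applying (5.2) at each radius $2^jr$ gives
$$
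\int|v|^pg_\varphi^p\,d\mu\le CJ^{1-p}\int_{N_{Qr}}g_v^p\,d\mu ,
$$
with $C$ independent of $J$. Since $p>1$, we can fix $J$ so that $CJ^{1-p}\le\varepsilon_p^p$.

Put $\Delta(r)=\operatorname{cap}(N_r,\Omega)-\operatorname{cap}(A,\Omega)$. Lemma 3.2 with $V=N_r$ and $U=N_{Qr}$ says that
$$
\Delta(r)\le\tfrac12\Delta(Qr),\qquad\delta\le r\le r_0/Q .
$$
The function $\Delta$ is nondecreasing. Iteration with $\alpha=\log2/\log Q$, followed by (2.4), gives
$$
\Delta(\delta)\le2(\delta/r_0)^\alpha\operatorname{cap}(N_{r_0},\Omega)\le C(\delta/R)^\alpha\operatorname{cap}(B(x,R),\Omega).
$$
Since $B(x,R)\subset N_\delta$, this proves (5.1). ∎

## 6. Euclidean space

### Proof of Theorem C

The proof combines two ideas of Hersch: harmonic transplantation [9], and cutting the eigenfunction of a ring at its maximum [8]. Recall that
$$
\operatorname{cap}(B_r,B_\tau)=\operatorname{cap}(\overline{B_r},B_\tau)=|S^{n-1}|\,I(r)^{1-p},
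$$
which is strictly increasing in $r$.

By translation and scaling we may take $x=0$ and $R=1$. Put $A=E\cap B_1$, $a=\operatorname{cap}(A,B_\tau)$ and $a_0=\operatorname{cap}(B_\sigma,B_\tau)$. We claim that
$$
a\le a_0\ \Longrightarrow\ \ell(E)^{-p}\le\Lambda(\sigma),\quad\text{with strict inequality if }a<a_0. \tag{6.1}
$$
The strict statement gives the lower bound in the theorem. For the complement of the shell, $\ell(E)^{-p}=\Lambda(\sigma)$ and $\Theta(0,1,E)=(I(1)/I(\sigma))^{p-1}$, so the bound is attained. It remains to prove (6.1). Assume $a\le a_0$.

*The potentials.* Let $u$ be the capacitary potential of $A$ in $B_\tau$, modified on a set of capacity zero so that it is admissible. By [2, Proposition 4.1 and its proof],
$$
\int_{\{0<u<M\}}|\nabla u|^p\,dy=Ma\qquad\text{for }0<M\le1 .
$$
Hence every $\Phi\in C^1[0,1]$ satisfies
$$
\int|\nabla\Phi(u)|^p\,dy=a\int_0^1|\Phi'(s)|^p\,ds. \tag{6.2}
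$$
The same holds, with $a_0$ in place of $a$, for the potential $u_0$ of $B_\sigma$. It is given by $u_0(r)=I(r)/I(\sigma)$ for $\sigma\le r\le\tau$.

Let $\sigma<r<\tau$ and $M=u_0(r)$. The function $\min\{1,u/M\}$ has energy
$$
M^{1-p}a\le M^{1-p}a_0=\operatorname{cap}(B_r,B_\tau).
$$
Its Schwarz symmetrization vanishes off $B_\tau$ and equals $1$ on the centred ball of volume $|\{u\ge M\}|$. By the Pólya–Szegő inequality, that ball has capacity at most $\operatorname{cap}(B_r,B_\tau)$. Therefore
$$
|\{u\ge u_0(r)\}|\le|B_r|. \tag{6.3}
$$

*The eigenfunction.* Let $\psi$ be the positive first eigenfunction of $B_1\setminus\overline{B_\sigma}$, normalized by $\max\psi=1$. It is radial, since the first eigenvalue is simple [10]. It satisfies
$$
(r^{n-1}|\psi'|^{p-2}\psi')'=-\Lambda(\sigma)r^{n-1}\psi^{p-1}.
$$
Thus $\psi\in C^1[\sigma,1]$, and there is $r_*\in(\sigma,1)$ with $\psi'>0$ on $[\sigma,r_*)$ and $\psi'<0$ on $(r_*,1]$.

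Define a nonincreasing function $\Phi\in C^1[0,1]$ by
$$
\Phi(u_0(r))=\psi(r)\quad\text{for }\sigma\le r\le r_*,\qquad \Phi=1\quad\text{on }[0,u_0(r_*)].
$$
Let $h$ equal $1$ on $B_{r_*}$, $\psi$ on $B_1\setminus B_{r_*}$, and $0$ off $B_1$.

*The test function.* Put $F=\min\{\Phi(u),h\}$. It vanishes on $A$ and off $B_1$, and hence on $E$. By (6.2),
$$
\int|\nabla F|^p\le\int|\nabla\Phi(u)|^p+\int|\nabla h|^p\le\int|\nabla\Phi(u_0)|^p+\int|\nabla h|^p=\int|\nabla\psi|^p .
$$
The second inequality is strict if $a<a_0$.

For $0<s<1$ write $\{\psi>s\}=\{r_1<|y|<r_2\}$. Then $\{h>s\}=B_{r_2}$ and $\{\Phi(u)\le s\}=\{u\ge u_0(r_1)\}$. By (6.3),
$$
|\{F>s\}|\ge|B_{r_2}|-|B_{r_1}|=|\{\psi>s\}| .
$$
Thus $\int F^p\ge\int\psi^p$. Using $F$ in the definition of $\ell(E)$ proves (6.1). ∎

**Remark 6.1.** Let $1<p\le n$ and $\tau=2$. Each $\gamma\in(0,1)$ equals $(I(1)/I(\sigma))^{p-1}$ for exactly one $\sigma\in(0,1)$. By (6.1),
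$$
\lambda_p(O)\,R_{p,\gamma}(O;B_1)^p\le\Lambda(\sigma).
$$
The shells $O=B_{1+\varepsilon}\setminus\overline{B_\sigma}$ have $R_{p,\gamma}(O;B_1)\ge1$, and $\lambda_p(O)\to\Lambda(\sigma)$ as $\varepsilon\to0$. So $\Lambda(\sigma)$ is the best constant in the upper bound of [5, Main Theorem]. For $n=3$ and $p=2$ it equals $\pi^2(1+\gamma)^2/(1-\gamma)^2$.

### Proof of Theorem D

The radial function of $\mathcal K$ is positive and Lipschitz [11, §1.1.8]. Hence
$$
f(y)=\inf\{s>0:y\in x+s\mathcal K\}
$$
satisfies the assumptions of Section 4 with $L=L(\mathcal K)$, and $G_s=x+s\mathcal K$.

By scaling, $\omega(s,t)$ is a nondecreasing function of $t/s$ alone. So $\omega(R,t)\le\omega(s,2t)$ for $R\le s\le2R$, and Lemma 4.1 gives $\omega(R,t)\le2C_3t/R$. Now (1.2) follows from (4.1).

For (1.3), take $\tau=2$ and $E=\mathbb R^n\setminus O$, so that $\ell(E)=\lambda_p(O)^{-1/p}$. We first check that closing the body does not change its capacity. The monotone function $\kappa(s)=\operatorname{cap}(G_s,G_2)$ is continuous at some $s\in(1,2)$. At that point Lemma 2.2 gives
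$$
0\le\operatorname{cap}(\overline{G_s},G_{2s})-\operatorname{cap}(G_s,G_{2s})\le\kappa(s+)-\kappa(s)=0.
$$
By scaling, the two capacities agree for every $s>0$.

Consequently, if $r$ is one of the radii in the definition of $R_{p,\gamma}(O;\mathcal K)$, then (1.2) gives $\gamma\ge1-C\ell(E)/r$. This is the upper bound in (1.3).

If $r>R_{p,\gamma}(O;\mathcal K)$, then for every $x$, by (2.5),
$$
c\gamma r^{n-p}\le\operatorname{cap}(E\cap\overline{G_r},G_{2r})\le C\operatorname{cap}\big(E\cap B(x,2Lr),B(x,4Lr)\big).
$$
So $D(2Lr,E)\ge c\gamma$. Lemma 2.1(c) gives $r\ge c\gamma^{1/p}\ell(E)$, which proves the lower bound. ∎

## 7. Sharpness

**Proposition 7.1.** *Let $p>1$ and let $X$ be a length space. For all $0<t\le R/3$ there is $E\subset X$ with $\ell(E)\le Ct$ and $\overline D(R,E)\le1-ct/R$.*

*Proof.* Fix $x$ and write $G_s=B(x,s)$. For $i\in\{0,2\}$ put
$$
E_i=X\setminus\bigcup_{k\ge2,\ k\equiv i\ (\mathrm{mod}\ 4)}\big(G_{(k+3)t}\setminus G_{kt}\big).
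$$

For every $y$, the set $E_i\cap B(y,9t)$ contains a ball of radius $t/2$. If $d(x,y)<8t$, take $B(x,t/2)$. Otherwise, a nearly shortest curve from $y$ to $x$ contains a point $z$ with $d(y,z)<5t$ and $d(x,z)=(k+\frac72)t$ for some $k\equiv i \pmod 4$; take $B(z,t/2)$. Summing (2.2) over a $t$-net gives $\ell(E_i)\le Ct$.

Every $s\ge3t$ lies in $[(k+1)t,(k+3)t]$ for some even $k\ge2$. For $i\equiv k\pmod 4$ we then have $E_i\cap G_s\subset G_{s-t}$. Thus
$$
\sum_{i\in\{0,2\}}\big(1-\Theta(x,s,E_i)\big)\ge\omega_x(s,t).
$$
It therefore suffices to show that $\int_R^{2R}\omega_x(s,t)\,ds\ge ct$.

Put $\kappa(s)=\operatorname{cap}(G_s,G_{2\tau R})$. Lemma 2.2 and (2.4) give
$$
\int_R^{2R}\omega_x(s,t)\,ds\ge\frac{c}{\kappa(3R/2)}\int_R^{2R}\big(\kappa(s)-\kappa(s-t)\big)\,ds\ge ct\Big(1-\frac{\kappa(R)}{\kappa(3R/2)}\Big).
$$
Let $u$ be admissible for $(G_{3R/2},G_{2\tau R})$. Let $\eta$ be a $(2/R)$-Lipschitz function admissible for $(G_R,G_{3R/2})$. For $0<\theta<1$, the function $(1-\theta)u+\theta\eta$ is admissible for $(G_R,G_{2\tau R})$. Since $g_ug_\eta=0$ a.e., (2.4) gives
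$$
\kappa(R)\le\big((1-\theta)^p+C\theta^p\big)\kappa(3R/2).
$$
As $p>1$, a small structural choice of $\theta$ makes the factor at most $1-\theta/2$. ∎

The remaining examples are one-dimensional. Let $p>1$ and let $w$ be an $A_p$ weight on $\mathbb R$. Then $w\,dy$ is doubling and supports a $p$-Poincaré inequality. For nonempty $A$ with closure in $(a,a')$, Hölder's inequality and its equality case give
$$
\operatorname{cap}(A,(a,a'))=\Big(\int_a^{\inf A}w^{\frac1{1-p}}\,dy\Big)^{1-p}+\Big(\int_{\sup A}^{a'}w^{\frac1{1-p}}\,dy\Big)^{1-p}. \tag{7.1}
$$
In each example below, $E$ has bounded gaps, and Hölder's inequality on each gap shows that $\ell(E)<\infty$. Hence $\liminf_{R\to\infty} D(R,E)>0$ by Lemma 2.1(a).

**Example 7.2 (the exponent in Theorem B depends on the space).** Let $p>1$, $0<\varepsilon<1$, $w(y)=|y|^{(p-1)(1-\varepsilon)}$ and $E=\mathbb Z$. Consider the ball $(0,2R)$ with $R\ge1$. Both integrals in (7.1) are comparable to $R^\varepsilon$. Intersecting the ball with $E$ increases the first by $1/\varepsilon$ and does not decrease the second. Hence $1-D(R,E)\ge c_\varepsilon R^{-\varepsilon}$. By contrast, Theorem A gives $1-\overline D(R,E)=O(1/R)$.

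**Example 7.3 (Theorem B fails for $p=1$).** On $\mathbb R$, let $w=1$ on $(-1,1)$ and $w=2$ elsewhere. This space is complete, geodesic and doubling, and it supports a $1$-Poincaré inequality. Let $E=4\mathbb Z+2$ and $B=(-2,2R-2)$, with $R>2$.

Then $\operatorname{cap}(B,\tau B)=4$. A function admissible for $(E\cap B,\tau B)$ can rise from $0$ to $1$ inside $(-1,1)$, so $\operatorname{cap}(E\cap B,\tau B)\le3$. Thus $D(R,E)\le3/4$ for all $R>2$.

**Example 7.4 (the exceptional radii depend on the centre).** Let $p>1$ and $\tau=2$. Let $X\subset\mathbb R^2$ be the union of two rays from $0$ meeting at angle $\pi/4$, with Euclidean distance and length measure. Signed arc length identifies $X$ bi-Lipschitzly with $\mathbb R$, and (7.1) holds with $w=1$.

Let $E$ consist of the points at distances $0,1,2,\dots$ from the origin on one ray and $\frac12,\frac32,\dots$ on the other. Given $R>0$, orient the arc length coordinate so that $-R\notin E$. Take $x=\sqrt2(R-\varepsilon)$ and let $\varepsilon\downarrow0$.

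The ball $B(x,2R)$ is an interval whose endpoints tend to $-(1+\sqrt3)R$ and $(\sqrt2+2)R$. The ball $B(x,R)$ has two components. The endpoints of one tend to $(\sqrt2\pm1)R$. The other shrinks to $-R$ and eventually misses $E$. By (7.1),
$$
D(R,E)\le\frac{1+(\sqrt2+\sqrt3)^{1-p}}{1+(\sqrt3)^{1-p}}<1\qquad\text{for every }R>0 .
$$
Thus even $\limsup_{R\to\infty} D(R,E)<1$, whereas [2, Theorem 1.2] concerns the lower limit. In particular, the sets $Z_x$ in Theorem A(b) cannot be chosen independently of $x$, and the infimum and the average in $\overline D$ cannot be interchanged.

## References

1. H. Aikawa, *Dichotomy of global density of Riesz capacity*, Studia Math. 232 (2016), 267–278.
2. H. Aikawa, A. Björn, J. Björn and N. Shanmugalingam, *Dichotomy of global capacity density in metric measure spaces*, Adv. Calc. Var. 11 (2018); arXiv:1612.09117.
3. H. Aikawa and T. Itoh, *Dichotomy of global capacity density*, Proc. Amer. Math. Soc. 143 (2015), 5381–5393.
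4. A. Björn and J. Björn, *Nonlinear Potential Theory on Metric Spaces*, EMS Tracts in Mathematics 17, 2011.
5. F. Bozzola and L. Brasco, *Capacitary inradius and Poincaré–Sobolev inequalities*, arXiv:2405.19786.
6. F. Bozzola and L. Brasco, *Variations on the capacitary inradius*, arXiv:2503.07868.
7. P. Hajłasz and P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. 145 (2000), no. 688.
8. J. Hersch, *The method of interior parallels applied to polygonal or multiply connected membranes*, Pacific J. Math. 13 (1963), 1229–1238.
9. J. Hersch, *Transplantation harmonique, transplantation par modules, et théorèmes isopérimétriques*, Comment. Math. Helv. 44 (1969), 354–366.
10. P. Lindqvist, *On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$*, Proc. Amer. Math. Soc. 109 (1990), 157–164.
11. V. Maz'ya, *Sobolev Spaces with Applications to Elliptic Partial Differential Equations*, 2nd ed., Springer, 2011.
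12. V. Maz'ya and M. Shubin, *Can one see the fundamental frequency of a drum?*, Lett. Math. Phys. 74 (2005), 135–151; arXiv:math/0506181.
13. D. A. Stegenga, *A geometric condition which implies BMOA*, Michigan Math. J. 27 (1980), 247–252.
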